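\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\calH{\mathcal{H}}
\newcommand\calZ{\mathcal{Z}}
\newcommand\calT{\mathcal{T}}
\newcommand\calI{\mathcal{I}}
\newcommand\supp{\mathop{\mathrm{supp}}}
\newcommand\dist{{\mathrm{dist}}}
\newcommand\loc{{\mathrm{loc}}}
\newcommand\eps{{\varepsilon}}
\newcommand\LL{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE Polyhedral approximation of partitions\\[2mm] without loss of energy}\\[8mm]

\begin{minipage}[c]{0.85\textwidth}
\centerline{\bf Abstract}
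We prove a deformation theorem for Caccioppoli partitions in which the constant in front of the energy is arbitrarily close to one. The surface tensions are the edge lengths of a nondegenerate Euclidean simplex; for example, they may all be equal. Every partition of energy $E$ is at $L^1$ distance at most $C\lambda hE$ from a polyhedral partition with at most $C\lambda h^{1-n}E$ faces and energy at most $(1+\eta)E$, where $\lambda=|\log\eta|^{5/4}$ and $C$ does not depend on the partition. The powers of $h$ are optimal. For clusters in the unit ball the loss of energy can be removed altogether, with $\lambda=|\log h|^{5/4}$. The proof is based on a coarea inequality for partitions, with constant one, and on a monotonicity formula along the heat flow whose dissipation pays for the discretization error. It also shows that piecewise-affine discretizations of minimal-partition problems converge at second order, up to a logarithm, with no use of the regularity of minimizers.
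\end{minipage}
\end{center}

\section{Introduction}
Two kinds of polyhedral approximation are in common use in geometric variational problems. The deformation theorem of Federer and Fleming \cite{FF}, extended by White \cite{White} to general coefficients, pushes a surface onto a grid of size $h$. The error and the number of faces are controlled by $h$ and by the area alone, but the area is multiplied by a constant larger than one. Density theorems recover the area in the limit. They are proved by blow-up and covering, at scales that depend on the given surface, and so they give no bound on the number of faces. The first kind of result is therefore suited to compactness, and the second to the identification of limit energies. Error estimates require both properties at once.

For problems with several phases the natural setting is that of Caccioppoli partitions, as developed by Ambrosio and Braides \cite{AB}. The density of polyhedral partitions was proved by Braides, Conti and Garroni \cite{BCG}. They also pointed out why the classical proof for one set does not extend. That proof selects a level set of a mollified characteristic function by the coarea formula. With three or more phases, scalar labels create spurious interfaces, and for vector labels the coarea formula is not available.

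The aim of this paper is to obtain the bounds of the deformation theorem together with the sharp energy. We show that the constant in front of the energy can be lowered to $1+\eta$, and that this costs only a factor $|\log\eta|^{5/4}$ in the error and in the number of faces (Theorem \ref{thmain}). For bounded clusters a small contraction then gives an approximation whose energy does not exceed the original one (Corollary \ref{corexact}). To our knowledge these statements are new even for a single set of finite perimeter. We treat isotropic surface tensions which are the mutual distances of affinely independent points. This includes equal tensions, all tensions close to equal ones, and all three-phase tensions satisfying the strict triangle inequalities. We do not know whether the logarithmic factor is needed, or what happens for other tensions.

The first ingredient is a replacement for the coarea formula (Theorem~\ref{thcoarea}). We mollify the partition by the heat flow, and obtain at each point $x$ a vector of volume fractions. We then fix a partition of an auxiliary space into simplicial cones, one for each phase, and let $U(x)$ be the centre of the Gaussian measure that gives these cones the prescribed fractions. The role of the level sets is played by the preimages under $U$ of the translates of the cones. When the translation is Gaussian, their average energy is at most that of the original partition.

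Polyhedral partitions are obtained by replacing $U$ with a piecewise-affine map. If the mollification has length $\eps$ and the grid has size $h$, a direct estimate of this step gives a relative error of order $(h/\eps)^2$, and hence a negative power of $\eta$ in the final result. The second ingredient avoids this loss. We prove that a diffuse-interface energy of $U$ decreases along the heat flow, at a rate which controls the second derivatives of $U$ and its defect from an eikonal equation (Theorem~\ref{thmono}). The same two quantities bound the interpolation error. Thus the energy gained by smoothing pays for the discretization, already when $\eps$ is only slightly larger than $h$.

The Gaussian tools come from recent work on the multi-bubble problem. Simplicial cones and their Gaussian perimeter were studied by Milman and Neeman \cite{MN}. Lemma~\ref{lemconc} is a Gaussian version of an argument of Wang \cite{Wang} on the sphere, from which we take the idea of removing the means on the interfaces by a rotation and then estimating each variance separately. For equal tensions, Lu, Wang, Wang, Xia and Zhang \cite{LWWXZ} used a Bochner formula in the variable $U$ to prove a gradient bound and a perimeter comparison along the heat flow, extending the two-phase theory of Bakry and Ledoux \cite{BL}. The estimates involving $J$ in Theorem \ref{thmono} are the analogues of theirs for our tensions, and we prove them in the form we need. Those works bound the perimeter from below. Here the same structure is used to construct competitors. Random thresholding of a diffused set is the evolving-set process of Morris and Peres \cite{MP}. For partitions, a random thresholding which loses a factor two with respect to a convex relaxation was given by Lellmann, Lenzen and Schn\"orr \cite{LLS}. The density theorem of \cite{BCG} enters our proof at one point, to identify the initial value in the monotonicity formula.

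\section{The approximation result and its proof}
Let $n\ge2$, and let $X$ be either $\R^n$ or the torus $\T^n:=\R^n/\Z^n$. Functions on $\T^n$ are identified with periodic functions on $\R^n$. We fix $N\ge2$, $k:=N-1$, and a set $\calZ=\{z_1,\dots,z_N\}\subset\R^k$ of \emph{affinely independent} points, and we write
\[
z_{ij}:=z_i-z_j,\qquad \sigma_{ij}:=|z_{ij}|,\qquad \xi_{ij}:=z_{ij}\cdot\xi\quad\text{for }\xi\in\R^k.
\]
By a \emph{partition} we mean a function $u\in BV_\loc(X;\calZ)$ with finite energy
\[
|Du|(X)=\sum_{i<j}\sigma_{ij}\,\calH^{n-1}\bigl(\partial^*\{u=z_i\}\cap\partial^*\{u=z_j\}\bigr).
\]
We refer to \cite{AFP} for the theory of $BV$ functions. A partition is \emph{polyhedral with $M$ faces} if its jump set $J_u$ is, up to an $\calH^{n-1}$-null set, the union of $M$ simplexes of dimension $n-1$ whose pairwise intersections are $\calH^{n-1}$-null. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $n$ and $\calZ$.

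The set $\calZ$ determines the open cones and the faces
\[
K_i:=\{y\in\R^k: y_{ij}>0\text{ for all }j\ne i\},\qquad F_{ij}:=\overline K_i\cap\overline K_j .
\]
We define $\pi:\R^k\to\calZ$ by $\pi(y):=z_i$, where $i$ is the first index such that $y\in\overline K_i$. We denote by $\calT_h$ the standard triangulation of $X$ in which each cube of the grid $h\Z^n$ is divided into $n!$ congruent simplexes. If $X=\T^n$ it is understood that $1/h$ is an integer.

\bigskip
Our main result is the following.

\begin{theorem}\label{thmain}
Let $u$ be a partition of $X$, let $h>0$ and $\eta\in(0,1/2]$, and set $\lambda:=|\log\eta|^{5/4}$. Then there is a continuous map $V:X\to\R^k$, affine on each simplex of $\calT_h$, such that $v:=\pi(V)$ is a polyhedral partition with at most $C\lambda h^{1-n}|Du|(X)$ faces, and
\[
|Dv|(X)\le(1+\eta)|Du|(X),\qquad \|v-u\|_{L^1(X)}\le C\lambda h\,|Du|(X).
\]
\end{theorem}

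We now introduce the objects used in the construction. Let $\gamma$ denote both the standard Gaussian measure on $\R^k$ and its density. For $y\in\R^k$ we set
\begin{gather*}
\Phi(y):=\int\max_i z_i\cdot(y+a)\,d\gamma(a),\qquad p_i(y):=\gamma(K_i-y),\\
\ell_{ij}(y):=\frac1{\sigma_{ij}}\int_{F_{ij}}\gamma(y'-y)\,d\calH^{k-1}(y').
\end{gather*}
These functions are smooth, and $p_i,\ell_{ij}>0$. By the divergence theorem,
\begin{equation}\label{eqderiv}
\nabla\Phi=\sum_ip_iz_i,\qquad \nabla p_i=\sum_{j\ne i}\ell_{ij}z_{ij},\qquad
L:=D^2\Phi=\sum_{i<j}\ell_{ij}\,z_{ij}\otimes z_{ij}>0 .
\end{equation}
We write $|\xi|_y^2:=L(y)\xi\cdot\xi=\sum_{i<j}\ell_{ij}(y)\xi_{ij}^2$. For derivatives of $\R^k$-valued maps the same notation includes a sum over all partial derivatives.

Let $S$ be the interior of the convex hull of $\calZ$. For $w\in\overline S$ we define
\[
J(w):=\sup\E[Z\cdot G],
\]
where the supremum is over all pairs of random vectors such that $G$ has law $\gamma$, and $Z$ takes values in $\calZ$ and has mean $w$. We show in Lemma \ref{lemcones} that $\nabla\Phi:\R^k\to S$ is a diffeomorphism, and that
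\begin{equation}\label{eqJ}
J(\nabla\Phi(y))=\sum_{i<j}\ell_{ij}(y)\sigma_{ij}^2,\qquad J(z_i)=0,\qquad |J(w)-J(w')|\le C|w-w'|^{1/2}.
\end{equation}

Let $P_t$ be the convolution with the Gaussian of covariance $t\,\mathrm{Id}$ on $\R^n$, so that $\Box P_tw=0$ for $\Box:=\partial_t-\frac12\Delta$. We call a measurable function $w:X\to\overline S$ \emph{admissible} if none of its barycentric coordinates vanishes almost everywhere. In this case $P_tw$ takes values in $S$, and we can define the smooth map
\begin{equation}\label{eqU}
U(\cdot,t):=(\nabla\Phi)^{-1}(P_tw),\qquad t>0.
\end{equation}
The barycentric coordinates of $P_tw$ are then $p_i(U)$. For any measurable $w:X\to\overline S$ and $\delta\in(0,1)$, the function
\[
w^\delta:=(1-\delta)w+\frac\delta N\sum_iz_i
\]
is admissible and takes values in a compact subset of $S$.

The next statement is the coarea inequality for partitions.

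\begin{theorem}\label{thcoarea}
Let $u$ be a partition of $X$ in which every phase has positive measure, let $t>0$, and let $U$ be given by \eqref{eqU} with $w=u$. Then the functions $v_a:=\pi(U(\cdot,t)+a)$, $a\in\R^k$, satisfy
\[
\int v_a\,d\gamma(a)=P_tu,\qquad \int|Dv_a|(B)\,d\gamma(a)\le\int_BP_t|Du|\,dx
\]
for every open set $B\subset X$. In particular, their average energy is at most $|Du|(X)$. For almost every $a$, every point has a neighbourhood in which $v_a$ is polyhedral in suitable smooth coordinates.
\end{theorem}

Both results rest on a monotonicity formula. For $\eps>0$ and a locally Lipschitz map $V:X\to\R^k$ we consider the energy density
\[
e_\eps(V):=\frac1{2\eps}\sum_{i<j}\ell_{ij}(V)\bigl(\sigma_{ij}^2+\eps^2|\nabla V_{ij}|^2\bigr).
\]
It bounds the average energy of the partitions $\pi(V+a)$, see Lemma \ref{lemround}. For smooth $V$ we also set
\[
d_\eps(V):=\frac\eps2|D^2V|_V^2+\frac1{4\eps^3}\sum_{i<j}\frac{\ell_{ij}(V)}{\sigma_{ij}^2}\bigl(\sigma_{ij}^2-\eps^2|\nabla V_{ij}|^2\bigr)^2 .
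\]

\begin{theorem}\label{thmono}
Let $w$ be admissible and let $U$ be given by \eqref{eqU}. Then, on $X\times(0,\infty)$,
\begin{gather}
\Box\, e_{\sqrt t}(U)\le-d_{\sqrt t}(U),\label{eqmono}\\
e_{\sqrt t}(U)\le\frac{J(P_tw)}{\sqrt t},\qquad |\nabla U|\le\frac C{\sqrt t}.\label{eqgrad}
\end{gather}
Moreover, every partition $u$ of $X$ satisfies
\begin{equation}\label{eqinitial}
\frac{J(P_tu)}{\sqrt t}\le P_t|Du|.
\end{equation}
\end{theorem}

We prove the three theorems in reverse order. The proofs use Lemmas \ref{lemcones}--\ref{lemtime}, which are collected at the end of the paper and do not depend on the theorems.

\begin{proof}[Proof of Theorem {\rm\ref{thmono}}]
\emph{Step $1$. We prove the differential inequality.}

Greek subscripts denote derivatives in $x$, and repeated ones are summed. Derivatives of $\Phi$ are evaluated at $U$. We set
\[
\omega:=P_tw=\nabla\Phi(U),\qquad I:=J(\omega),\qquad Q:=|\nabla U|_U^2,\qquad H:=U_\alpha\otimes U_\alpha,
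\]
so that $e_{\sqrt t}(U)=(I+tQ)/(2\sqrt t)$. We also write $\Phi_H:=H:D^2\Phi$, where $H$ is kept fixed when $\Phi_H$ is differentiated. The equation $\Box\omega=0$ reads
\begin{equation}\label{eqboxU}
L\,\Box U=\tfrac12\nabla\Phi_H .
\end{equation}
By Lemma \ref{lemcones}, $-J$ is the Legendre transform of $\Phi$. Hence $D^2J(\omega)=-L^{-1}$, and from $\omega_\alpha=LU_\alpha$ we obtain
\begin{equation}\label{eqboxI}
\Box I=\tfrac12Q .
\end{equation}

We compute $\Box Q$ in two ways. From $Q=\omega_\alpha\cdot U_\alpha$ and $\Box\omega_\alpha=0$,
\[
\Box Q=LU_\alpha\cdot\Box U_\alpha-|D^2U|_U^2-D^3\Phi[U_\alpha,U_\beta,U_{\alpha\beta}].
\]
From $Q=LU_\alpha\cdot U_\alpha$,
\[
\Box Q=2LU_\alpha\cdot\Box U_\alpha-|D^2U|_U^2-2D^3\Phi[U_\alpha,U_\beta,U_{\alpha\beta}]
+\nabla\Phi_H\cdot\Box U-\tfrac12H:D^2\Phi_H .
\]
We subtract the second identity from twice the first and use \eqref{eqboxU}. This gives
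\[
\Box Q=-|D^2U|_U^2+\tfrac12\bigl(H:D^2\Phi_H-L^{-1}\nabla\Phi_H\cdot\nabla\Phi_H\bigr).
\]
Since $Hz_{ij}\cdot z_{ij}=|\nabla U_{ij}|^2$, Lemma \ref{lemconc} yields
\begin{equation}\label{eqboxQ}
\Box Q\le-|D^2U|_U^2-\frac12\sum_{i<j}\frac{\ell_{ij}}{\sigma_{ij}^2}|\nabla U_{ij}|^4 .
\end{equation}
By \eqref{eqboxI},
\[
\Box\,e_{\sqrt t}(U)=\frac1{2\sqrt t}\Bigl(Q-\frac I{2t}+t\,\Box Q\Bigr).
\]
We insert \eqref{eqboxQ}, together with $I=\sum_{i<j}\ell_{ij}\sigma_{ij}^2$ and $Q=\sum_{i<j}\ell_{ij}|\nabla U_{ij}|^2$. The terms without second derivatives form the square in the definition of $d_{\sqrt t}$, and \eqref{eqmono} follows.

\smallskip
\emph{Step $2$. We prove the two bounds in \eqref{eqgrad}.}

The first one is equivalent to $tQ\le I$. Replacing $w$ by $w^\delta$ and letting $\delta\to0$, we may assume that $w$ takes values in a compact subset of $S$. Then, for each $s>0$, the map $U$ and its derivatives are bounded for $t\ge s$. By \eqref{eqboxQ} and the Cauchy--Schwarz inequality, $\Box Q\le-Q^2/(2I)$. Therefore the function $g:=I-(t-s)Q$ satisfies
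\[
\Box g\ge-\frac Q{2I}\,g\quad\text{for }t>s,\qquad g(\cdot,s)\ge0 .
\]
The maximum principle gives $g\ge0$, and we let $s\to0$.

For the second bound we fix a point and a coordinate direction $\alpha$, and set $\xi:=U_\alpha$. We order the phases so that $z_1\cdot\xi\ge\dots\ge z_N\cdot\xi$. For $1\le m<N$ let $p:=p_1(U)+\dots+p_m(U)$. By \eqref{eqderiv},
\[
\partial_\alpha p=\sum_{i\le m<j}\ell_{ij}\xi_{ij}\ge\xi_{m,m+1}\sum_{i\le m<j}\ell_{ij}.
\]
Let $\varphi$ be the one-dimensional Gaussian density, and let $\calI(p):=\varphi(r)$, where $\int_r^\infty\varphi=p$. The sum $\sum_{i\le m<j}\sigma_{ij}\ell_{ij}$ is the Gaussian perimeter of a set of Gaussian measure $p$. By the Gaussian isoperimetric inequality (see \cite{BL}) it is at least $\calI(p)$. On the other hand $p=P_t\chi$ with $0\le\chi\le1$. If $G$ is a standard Gaussian vector in $\R^n$, then
\[
\sqrt t\,\partial_\alpha p=\E[\chi(x+\sqrt tG)\,G_\alpha]\le\calI(p),
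\]
because for given $p$ this expectation is largest when $\chi$ is the characteristic function of a half space. Thus $\sqrt t\,\xi_{m,m+1}\le\max_{i,j}\sigma_{ij}$ for all $m$, which implies $\sqrt t|\xi|\le C$.

\smallskip
\emph{Step $3$. We identify the initial value.}

By \eqref{eqboxI} and Step 2, $\Box(I/\sqrt t)=(tQ-I)/(2t^{3/2})\le0$. We apply the maximum principle with $w=u^\delta$ and let $\delta\to0$, to obtain
\begin{equation}\label{eqsub}
\frac{J(P_tu)}{\sqrt t}\le P_{t-s}\frac{J(P_su)}{\sqrt s}\qquad\text{for }0<s<t .
\end{equation}

Assume first that $X=\R^n$ and that $u$ is polyhedral. After a subdivision its faces form a finite simplicial complex. Let $\Gamma$ be its $(n-2)$-dimensional skeleton, and let $r:=s^{1/3}$. There is a constant $C_u$ such that, for small $s$, a ball $B_r(x)$ with $\dist(x,\Gamma)\ge C_ur$ meets at most one face and does not meet $\Gamma$. In such a ball $u$ is either constant or takes two values $z_i,z_j$ on the two sides of a face $T$. By Lemma \ref{lemcones}(ii), in the first case $J(P_su(x))\le Ce^{-cr^2/s}$, and in the second one
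\[
J(P_su(x))\le\sigma_{ij}\,\varphi\bigl(\dist(x,T)/\sqrt s\bigr)+Ce^{-cr^2/s}.
\]
The remaining points form a set of measure $O(r^2)=o(\sqrt s)$, on which $J$ is bounded. Hence the upper limit as $s\to0$ of the right-hand side of \eqref{eqsub} is at most $P_t|Du|$. This proves \eqref{eqinitial} in this case.

For a general partition of $\R^n$, \cite[Th.~2.2]{BCG} provides polyhedral partitions $u_j$ with $u_j\to u$ in $L^1_\loc$ and $|Du_j|(\R^n)\to|Du|(\R^n)$. Then $P_tu_j\to P_tu$ and $P_t|Du_j|\to P_t|Du|$ pointwise, and \eqref{eqinitial} passes to the limit. If $u$ is periodic, we replace it by $z_1$ outside $(-R,R)^n$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thcoarea}}]
The mean of $v_a$ is $\nabla\Phi(U)=P_tu$. The inequality follows from Lemma \ref{lemround}, \eqref{eqgrad} and \eqref{eqinitial}. By Sard's theorem, for almost every $a$ the origin is a regular value of all the maps $x\mapsto(U_{ji}(x,t)+a_{ji})_{j\in A}$, where $A\subset\{1,\dots,N\}$ and $i\notin A$. Given a point, let $A\cup\{i\}$ be the set of indices which maximize $z_j\cdot(U+a)$ there. The components of the corresponding map can be completed to a system of local coordinates, in which $v_a$ is polyhedral.
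\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thmain}}]
Let $E:=|Du|(X)$, and let $C_*\ge1$ be the constant of Lemma~\ref{leminterp}. We set
\[
\delta:=c_0\eta^{16},\qquad \Lambda:=|\log\delta|,\qquad \tau:=C_*\Lambda^{3/2}h^2,\qquad \rho:=4\sqrt{\tau\Lambda},
\]
where $c_0=c_0(n,\calZ)$ is sufficiently small. Then $(2\sqrt n+1)h\le\rho\le C\lambda h$. If $X=\T^n$ and $\rho>1/40$, a suitable constant $v$ has the required properties by Poincar\'e's inequality. On the torus we therefore assume $\rho\le1/40$.

\smallskip
\emph{Step $1$. We remove the parts of the jump set which are sparse at scale $\rho$.}

By the direct method there is a partition $\tilde u$ which minimizes
\[
|D\tilde u|(X)+\frac1\rho|\{\tilde u\ne u\}|.
\]
Comparison with $u$ gives
\begin{equation}\label{eqtilde}
|D\tilde u|(X)\le E,\qquad |\{\tilde u\ne u\}|\le\rho E .
\end{equation}
If $\tilde u$ is constant we take $v=\tilde u$. Otherwise, let $A_r$ be the open $r$-neighbourhood of $\supp D\tilde u$. We claim that $A_{5\rho}$ is bounded and that
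\begin{equation}\label{eqA}
|A_{5\rho}|\le C\rho E .
\end{equation}

Assume that $|D\tilde u|(B_{10\rho}(x))\le c_1\rho^{n-1}$, with $c_1$ small. By Poincar\'e's inequality there is $z\in\calZ$ such that $m(s):=|B_s(x)\cap\{\tilde u\ne z\}|$ satisfies $m(10\rho)\le Cc_1\rho^n$. Comparing $\tilde u$ with the partition obtained by setting it equal to $z$ in $B_s(x)$, we find $|D\tilde u|(B_s(x))\le Cm'(s)+m(s)/\rho$ for almost every $s<10\rho$. The isoperimetric inequality then gives
\[
m(s)^{1-1/n}\le Cm'(s)+Cm(s)/\rho .
\]
For small $c_1$ the last term can be absorbed, so that $(m^{1/n})'\ge c$ almost everywhere on $\{m>0\}$. If $m(5\rho)>0$, this contradicts the bound on $m(10\rho)$ for small $c_1$. Hence $m(5\rho)=0$ and $x\notin A_{5\rho}$. We have shown that $|D\tilde u|(B_{10\rho}(x))>c_1\rho^{n-1}$ for all $x\in A_{5\rho}$. Since $|D\tilde u|$ is finite, $A_{5\rho}$ is bounded, and integration in $x$ gives \eqref{eqA}.

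\smallskip
\emph{Step $2$. We choose a time at which the dissipation pays for the interpolation.}

Let $U$ be given by \eqref{eqU} with $w:=\tilde u^\delta$, and consider $t\in[\tau,2\tau]$. If $x\notin A_\rho$, then $\tilde u$ has a constant value $z_i$ in $B_\rho(x)$. The Gaussian measure of the complement of a ball of radius $r$ centred at the origin is at most $Ce^{-r^2/4}$. Therefore
\begin{equation}\label{eqfar}
1-p_i(U(x,t))\le\delta+Ce^{-\rho^2/(8\tau)}\le2\delta .
\end{equation}
By \eqref{eqJ} it follows that
\begin{equation}\label{eqJfar}
J(P_tw)\le C\delta^{1/2}\qquad\text{in }X\setminus A_\rho .
\end{equation}

We fix cutoff functions $\theta_1\in C_c^\infty(A_{3\rho};[0,1])$ and $\theta_2\in C_c^\infty(A_{5\rho};[0,1])$, with $\theta_1=1$ on $A_{2\rho}$, $\theta_2=1$ on $A_{4\rho}$, $|\nabla\theta_1|\le C/\rho$ and $|\Delta\theta_2|\le C/\rho^2$. Let
\[
\mathcal D(t):=\int\theta_2\,d_{\sqrt t}(U)\,dx .
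\]
By \eqref{eqmono}, \eqref{eqgrad}, \eqref{eqA} and \eqref{eqJfar}, and since $\rho\ge\sqrt\tau$,
\[
\frac d{dt}\int\theta_2\,e_{\sqrt t}(U)\,dx\le-\mathcal D(t)+\frac12\int|\Delta\theta_2|\,e_{\sqrt t}(U)\,dx
\le-\mathcal D(t)+\frac{C_2\delta^{1/2}E}\tau .
\]
Hence the positive function
\[
\mathcal F(t):=\int\theta_2\,e_{\sqrt t}(U)\,dx+C_2\delta^{1/2}E\,\frac{2\tau-t}\tau
\]
satisfies $\mathcal F'\le-\mathcal D$ on $[\tau,2\tau]$. From \eqref{eqgrad}, \eqref{eqJ} and \eqref{eqinitial} we have $e_{\sqrt\tau}(U)\le P_\tau|D\tilde u|+C\sqrt{\delta/\tau}$ at time $\tau$. With \eqref{eqtilde} and \eqref{eqA} this gives
\[
\mathcal F(\tau)\le(1+C\sqrt{\delta\Lambda})E .
\]
By Lemma \ref{lemtime} there is $t\in[\tau,2\tau]$ such that
\[
\mathcal F(t)+\frac\tau\Lambda\mathcal D(t)\le\frac{\mathcal F(\tau)}{1-\delta}.
\]

We fix this $t$, set $\eps:=\sqrt t$, and write $U$ for $U(\cdot,t)$. We have $p_i(U)\ge\delta/N$ for all $i$, $\eps|\nabla U|\le C$ and $h\sqrt\Lambda\le\eps$. Let $V^0$ be the piecewise-affine map given by Lemma \ref{leminterp}. We apply that lemma with $\theta=\theta_1$, and recall that $C_*\sqrt\Lambda h^2=\tau/\Lambda$. The term containing $\nabla\theta_1$ is estimated by \eqref{eqA} and \eqref{eqJfar}. We obtain
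\begin{equation}\label{eqV}
\int_{A_{2\rho}}e_\eps(V^0)\,dx\le\mathcal F(t)+\frac\tau\Lambda\mathcal D(t)+C\delta^{1/2}E\le(1+C\delta^{1/4})E,
\end{equation}
as well as $|V^0-U|\le Ch/\eps\le1$.

\smallskip
\emph{Step $3$. We select a translation.}

Let $x\notin A_\rho$, and let $z_i$ be the value of $\tilde u$ near $x$. Since $K_i$ is convex, $1-p_i(y)\ge\int_r^\infty\varphi$ with $r:=\dist(y,\R^k\setminus K_i)$. For small $\delta$ we have $\int_{\sqrt\Lambda}^\infty\varphi>2\delta$. Thus \eqref{eqfar} shows that $K_i$ contains the open ball of radius $\sqrt\Lambda$ centred at $U(x)$. It follows that
\begin{equation}\label{eqinside}
V^0(x)+a\in K_i\qquad\text{whenever }|a|\le\tfrac12\sqrt\Lambda .
\end{equation}
For these $a$ the function $v_a:=\pi(V^0+a)$ coincides with $\tilde u$ almost everywhere outside $A_\rho$. In particular $|Dv_a|(X)=|Dv_a|(A_{2\rho})$, and by \eqref{eqtilde} and \eqref{eqA}
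\[
\|v_a-u\|_{L^1(X)}\le C\rho E\le C\lambda hE .
\]
The ball $\{|a|\le\frac12\sqrt\Lambda\}$ has Gaussian measure at least $1-C\delta^{1/16}$. By Lemma \ref{lemround} and \eqref{eqV}, it contains a set of positive measure on which
\[
|Dv_a|(X)\le\frac{1+C\delta^{1/4}}{1-C\delta^{1/16}}E\le(1+\eta)E,
\]
provided $c_0$ is small. We choose $a$ in this set in such a way that, with $V:=V^0+a$, none of the functions $V_{ij}$, $i\ne j$, vanishes at a vertex of $\calT_h$. We set $v:=\pi(V)$.

It remains to count the faces. By the choice of $a$, the jump set of $v$ meets the boundaries of the simplexes of $\calT_h$ in an $\calH^{n-1}$-null set. Inside each simplex the phases of $v$ are convex polytopes defined by a bounded number of linear inequalities. Their common boundaries can therefore be divided into at most $C$ faces. A simplex which is not contained in $A_{2\rho}$ is disjoint from $A_\rho$, and by \eqref{eqinside} $v$ is constant on it. By \eqref{eqA}, at most $C\rho Eh^{-n}\le C\lambda h^{1-n}E$ simplexes are contained in $A_{2\rho}$. The proof is complete.
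\end{proof}

\begin{remark}\rm
The powers of $h$ cannot be improved, even for two phases. Let $u$ be the characteristic function of the union of the balls of radius $h$ centred at the points of $(4h\Z)^{n-1}\times\{0\}$ in $B_1$, so that its energy is of order one. We claim that a polyhedral $v$ with $|Dv|(\R^n)\le2|Du|(\R^n)$ and $\|v-u\|_{L^1}\le ch$ has at least $ch^{1-n}$ faces.

Let $A$ be the $\beta h$-neighbourhood of $J_u$, with $\beta$ small. Almost every radial segment which crosses a component of $A$ either meets $J_v$, or $v$ is constant on it. Hence
\[
\calH^{n-1}(J_v\cap A)\ge c-C\|v-u\|_{L^1}/(\beta h).
\]
A segment of length at most $l$, with $l\ge h$, meets $A$ in length at most $C\sqrt\beta\,l$. Slicing a face $T$ parallel to its longest edge, we find $\calH^{n-1}(T\cap A)\le C\sqrt\beta\,\calH^{n-1}(T)$ if $T$ has diameter at least $h$. For small $\beta$ the faces of diameter less than $h$ must therefore have total area at least $c$, which proves the claim.
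\end{remark}

\begin{remark}\rm
The three bounds of Theorem \ref{thmain} also hold for partitions of the cube $(0,1/2)^n$. One extends $u$ to $\T^n$ by even reflections, applies the theorem, and reflects back the one of the $2^n$ cubes in which $v$ has least energy.
\end{remark}

\begin{corollary}\label{corexact}
Let $u$ be a partition of $\R^n$ which is constant outside $B_1$, and let $h\in(0,1/2]$. Then there is a polyhedral partition $v$ with at most $Ch^{1-n}|\log h|^{5/4}|Du|(\R^n)$ faces such that
\[
|Dv|(\R^n)\le|Du|(\R^n),\qquad \|v-u\|_{L^1(\R^n)}\le Ch|\log h|^{5/4}|Du|(\R^n).
\]
\end{corollary}
\begin{proof}
Let $\hat v$ be given by Theorem \ref{thmain} with $\eta=h$, and set $v(x):=\hat v((1+h)x)$. The energy is multiplied by $(1+h)^{1-n}\le(1+h)^{-1}$. Moreover,
\[
\|v-u\|_{L^1}\le\|\hat v-u\|_{L^1}+\|u((1+h)\,\cdot)-u\|_{L^1},
\]
and the last term is at most $h\int|x|\,d|Du|\le h|Du|(\R^n)$.
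\end{proof}

The next corollary gives error estimates for a diffuse-interface and for a piecewise-affine approximation of minimal-partition problems.

\begin{corollary}
Let $f\in C^2(\T^n;\R^k)$, let $\mathcal E(u):=|Du|(\T^n)+\int f\cdot u\,dx$, and let $m$ be the minimum of $\mathcal E$ over all partitions of $\T^n$. Then, for all $\eps>0$,
\[
m\le\inf_{V\ \mathrm{Lipschitz}}\int_{\T^n}\bigl(e_\eps(V)+f\cdot\nabla\Phi(V)\bigr)dx\le m+C\eps^2\|\Delta f\|_{L^1}.
\]
Let $m_h$ be the infimum of $\mathcal E(\pi(V))$ over the continuous maps $V$ which are affine on each simplex of $\calT_h$. Then, for $h\le1/2$,
\[
m\le m_h\le m+C_fh^2|\log h|^{3/2},
\]
where $C_f$ depends only on $n$, $\calZ$ and $\|f\|_{C^2}$.
\end{corollary}
\begin{proof}
By Lemma \ref{lemround}, every Lipschitz map $V$ satisfies
\begin{equation}\label{eqaverage}
\int\mathcal E(\pi(V+a))\,d\gamma(a)\le\int\bigl(e_\eps(V)+f\cdot\nabla\Phi(V)\bigr)dx .
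\end{equation}
This gives the first lower bound, and $m\le m_h$ is obvious. Let $u$ be a minimizer. Comparison with a constant gives $E:=|Du|(\T^n)\le C_f$. Let $U$ correspond to $w=u^\delta$. By Theorem \ref{thmono} and \eqref{eqJ},
\begin{equation}\label{eqtwo}
\begin{gathered}
\mathcal F(t):=\int e_{\sqrt t}(U)\,dx\le\int\frac{J(P_tw)}{\sqrt t}\,dx\le E+C\sqrt{\delta/t},\\
\int f\cdot\nabla\Phi(U)\,dx=\int P_tf\cdot w\,dx\le\int f\cdot u\,dx+Ct\|\Delta f\|_{L^1}+C_f\delta .
\end{gathered}
\end{equation}
Taking $t=\eps^2$ and $\delta\to0$ proves the first upper bound.

For the second one we take $\delta:=h^6$, $\Lambda:=|\log\delta|$ and $\tau:=C_3\Lambda^{3/2}h^2$, with $C_3\ge1$ chosen below. Set $\mathcal D(t):=\int d_{\sqrt t}(U)\,dx$, so that $\mathcal F'\le-\mathcal D$. For $t=\eps^2\in[\tau,2\tau]$ let $V$ be given by Lemma \ref{leminterp}, which we use with $\theta=1$. By \eqref{eqmean} and \eqref{eqtwo}, $\|\nabla\Phi(V)-\nabla\Phi(U)\|_{L^1}\le C_fh^2(1+\mathcal D(t))$. Thus the right-hand side of \eqref{eqaverage} is at most
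\[
\mathcal F(t)+C_f\sqrt\Lambda h^2\mathcal D(t)+\int f\cdot u\,dx+C_f\tau ,
\]
with $C_f\ge1$ independent of $C_3$. We take $C_3:=C_f$ and choose $t$ by Lemma \ref{lemtime}. The sum of the first two terms is then at most $\mathcal F(\tau)/(1-\delta)\le E+C_fh^2$. Since the left-hand side of \eqref{eqaverage} is at least $m_h$, the claim follows.
\end{proof}

We now turn to the lemmas used above. The first one collects the properties of the Gaussian model. The weights $\ell_{ij}$ can have very different sizes, and it is important that the estimates in (iv) involve $|\xi|_y$ rather than $|\xi|$.

\begin{lemma}\label{lemcones}
The following properties hold.
\begin{itemize}
\item[\rm(i)] The map $\nabla\Phi:\R^k\to S$ is a diffeomorphism, and
\[
J(\nabla\Phi(y))=\Phi(y)-y\cdot\nabla\Phi(y)=\sum_{i<j}\ell_{ij}(y)\sigma_{ij}^2 .
\]
\item[\rm(ii)] $|J(w)-J(w')|\le C|w-w'|^{1/2}$ on $\overline S$, and $J(z_i)=0$. If $p=\int_r^\infty\varphi$, then $J(pz_i+(1-p)z_j)=\sigma_{ij}\varphi(r)$.
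\item[\rm(iii)] $|D^m\ell_{ij}(y)|\le C(1+|y|)^m\ell_{ij}(y)$ for $m=1,2$.
\item[\rm(iv)] For all $\xi\in\R^k$,
\[
|\nabla\ell_{ij}(y)\cdot\xi|\le C(1+|y|)\,\ell_{ij}(y)^{1/2}|\xi|_y,\qquad
|D^2\ell_{ij}(y)[\xi,\xi]|\le C(1+|y|)^2|\xi|_y^2 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{eqderiv}, $\nabla\Phi$ takes values in $S$ and is an injective local diffeomorphism. For $w\in S$ we have $\Phi(y)-y\cdot w\ge\max_i(z_i-w)\cdot y\ge c_w|y|$. The left-hand side therefore has a minimum point, at which $\nabla\Phi=w$. If $Z$ has mean $\nabla\Phi(y)$, then
\[
\E[Z\cdot G]=\E[Z\cdot(y+G)]-y\cdot\nabla\Phi(y)\le\Phi(y)-y\cdot\nabla\Phi(y),
\]
with equality for $Z=\pi(y+G)$. Differentiating the Gaussian density in $\nabla\Phi(y)=\E[\pi(y+G)]$ gives $\E[\pi(y+G)\cdot G]=\Delta\Phi(y)=\sum_{i<j}\ell_{ij}\sigma_{ij}^2$.

(ii) The law of $Z$ is given by the barycentric coordinates of its mean. Hence the mean can be changed from $w$ to $w'$ by modifying $Z$ on an event of probability at most $C|w-w'|$. The first claim follows from the Cauchy--Schwarz inequality. If $Z$ takes only the values $z_i$ and $z_j$, then $\E[Z\cdot G]=\E[\chi_{\{Z=z_i\}}\,z_{ij}\cdot G]$. This is largest when $\{Z=z_i\}=\{z_{ij}\cdot G>\sigma_{ij}r\}$, and it vanishes if $Z$ is constant.

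(iii) Integrating over $F_{ij}\cap B_1$ gives $\ell_{ij}(y)\ge ce^{-(1+|y|)^2/2}$. We differentiate under the integral sign and use $|D^m\gamma(a)|\le C(1+|a|)^m\gamma(a)$. The points $y'$ with $|y'-y|\le2(1+|y|)$ contribute at most $C(1+|y|)^m\ell_{ij}(y)$. The others contribute at most $Ce^{-(1+|y|)^2}\le C\ell_{ij}(y)$.

(iv) Let $\zeta_m\in\R^k$ be the gradient of the $m$-th barycentric coordinate, so that $z_{ij}\cdot\zeta_m=\delta_{im}-\delta_{jm}$, and let $\partial_m:=\zeta_m\cdot\nabla$. By \eqref{eqderiv}, $\ell_{ij}=-\partial_i\partial_j\Phi$ for $i\ne j$. Hence $\partial_m\ell_{ij}=\partial_j\ell_{im}$ for all $m\ne i$, and (iii) gives
\[
|\partial_m\ell_{ij}|\le C(1+|y|)\min\{\ell_{ij},\ell_{im}\}\le C(1+|y|)\,\ell_{ij}^{1/2}\ell_{im}^{1/2}.
\]
Since $\xi=\sum_{m\ne i}\xi_{mi}\zeta_m$, the first estimate follows. The second one follows from (iii) and the identity
\[
D^2\ell_{ij}[\xi,\xi]=-\partial_i\partial_j\bigl(D^2\Phi[\xi,\xi]\bigr)=-\sum_{l<m}(\partial_i\partial_j\ell_{lm})\,\xi_{lm}^2 .\qedhere
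\]
\end{proof}

The next lemma provides the sign in the monotonicity formula. Its proof adapts the argument of \cite[Sect.~3]{Wang} to the Gaussian measure.

\begin{lemma}\label{lemconc}
Let $H$ be a symmetric $k\times k$ matrix and let $\Phi_H:=H:D^2\Phi$. Then, at every $y\in\R^k$,
\[
H:D^2\Phi_H-L^{-1}\nabla\Phi_H\cdot\nabla\Phi_H\le-\sum_{i<j}\frac{\ell_{ij}}{\sigma_{ij}^2}(Hz_{ij}\cdot z_{ij})^2 .
\]
\end{lemma}
\begin{proof}
Let $\nu_{ij}$ be the probability measure on $F_{ij}-y$ with density proportional to $\gamma$. We first show that
\begin{equation}\label{eqvar}
\mathrm{Var}_{\nu_{ij}}(\zeta\cdot a)<|\zeta|^2\qquad\text{for all }\zeta\in z_{ij}^\perp\setminus\{0\}.
\end{equation}
We may assume that $|\zeta|=1$. By Pr\'ekopa's theorem \cite{Prekopa}, marginals of log-concave functions are log-concave. Thus $\zeta\cdot a$ has a density $g=\psi\varphi$ with $\psi$ bounded and log-concave. The cone $F_{ij}$ contains no line, so $\psi$ tends to zero at $+\infty$ or at $-\infty$. Let $g_0$ be the translate of $\varphi$ with the same mean as $g$. The properties of $\psi$ imply that $g\ne g_0$, and that $\{g>g_0\}$ is an interval. This interval is nonempty and bounded, because $g$ and $g_0$ have the same mass and the same mean. If $s_1,s_2$ are its endpoints, then $\int(s-s_1)(s-s_2)(g-g_0)\,ds<0$, which is \eqref{eqvar}.

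Let $R$ be a skew-symmetric matrix and $b\in\R^k$. We set $B:=H+R$ and $f_{ij}(a):=z_{ij}\cdot(Ba+b)$. By \eqref{eqderiv} and the definition of $\ell_{ij}$, the derivatives of $L$ in the coordinate directions $q,r$ are
\[
\frac{\partial L}{\partial y_q}=\sum_{i<j}\ell_{ij}\,z_{ij}\otimes z_{ij}\int a_q\,d\nu_{ij},\qquad
\frac{\partial^2L}{\partial y_q\partial y_r}=\sum_{i<j}\ell_{ij}\,z_{ij}\otimes z_{ij}\int(a_qa_r-\delta_{qr})\,d\nu_{ij}.
\]
The tensors $D^3\Phi$ and $D^4\Phi$ are symmetric, so their contractions with $R$ vanish. Expanding the square we obtain
\begin{equation}\label{eqsquare}
\sum_{i<j}\ell_{ij}\int f_{ij}^2\,d\nu_{ij}=H:D^2\Phi_H+2\nabla\Phi_H\cdot b+Lb\cdot b+\sum_{i<j}\ell_{ij}|B^Tz_{ij}|^2 .
\end{equation}

We claim that $R$ and $b$ can be chosen so that $\int f_{ij}\,d\nu_{ij}=0$ for all $i<j$. This is a linear system of $k(k+1)/2$ equations in as many unknowns. It therefore suffices to show that for $H=0$ the only solution is $R=0$, $b=0$. For such a solution $R^Tz_{ij}\in z_{ij}^\perp$. By \eqref{eqvar} the left-hand side of \eqref{eqsquare} is then at most $\sum_{i<j}\ell_{ij}|R^Tz_{ij}|^2$, with strict inequality unless $R=0$. Comparison with the right-hand side gives $R=0$ and $b=0$, and the claim is proved.

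With this choice $\int f_{ij}^2\,d\nu_{ij}$ is a variance, to which only the component of $B^Tz_{ij}$ orthogonal to $z_{ij}$ contributes. By \eqref{eqvar},
\[
\int f_{ij}^2\,d\nu_{ij}\le|B^Tz_{ij}|^2-\frac{(Hz_{ij}\cdot z_{ij})^2}{\sigma_{ij}^2}.
\]
We insert this in \eqref{eqsquare} and use $2\nabla\Phi_H\cdot b+Lb\cdot b\ge-L^{-1}\nabla\Phi_H\cdot\nabla\Phi_H$.
\end{proof}

\begin{lemma}\label{lemround}
Let $V:X\to\R^k$ be locally Lipschitz, let $B\subset X$ be open and let $\eps>0$. Then
\[
\int|D\pi(V+a)|(B)\,d\gamma(a)\le\int_B\sum_{i<j}\ell_{ij}(V)\,\sigma_{ij}|\nabla V_{ij}|\,dx\le\int_Be_\eps(V)\,dx .
\]
\end{lemma}
\begin{proof}
The second inequality is Young's. For the first one, by monotone convergence we may assume that $B$ is bounded. Let $\psi_r$ be a standard mollifier on $\R^k$, and set $\pi_r:=\psi_r*\pi$ and $\mu_{ij}:=\sigma_{ij}^{-1}\calH^{k-1}\LL F_{ij}$. Since $D\pi=\sum_{i<j}z_{ij}\otimes z_{ij}\,\mu_{ij}$, the chain rule gives
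\[
|\nabla(\pi_r(V+a))|\le\sum_{i<j}\sigma_{ij}|\nabla V_{ij}|\,(\psi_r*\mu_{ij})(V+a).
\]
The $\gamma$-average of the last factor is $(\psi_r*\ell_{ij})(V)$, which converges to $\ell_{ij}(V)$ uniformly on $B$ as $r\to0$. By Fubini's theorem, for almost every $a$ we have $V+a\in\bigcup_iK_i$ almost everywhere, and hence $\pi_r(V+a)\to\pi(V+a)$ in $L^1(B)$. We conclude by the lower semicontinuity of the total variation and Fatou's lemma.
\end{proof}

We next show that the interpolation error is bounded by the dissipation. In the applications $C_0$ is the constant in \eqref{eqgrad}.

\begin{lemma}\label{leminterp}
For every $C_0>0$ there is $C_*=C_*(n,\calZ,C_0)\ge1$ with the following property. Let $\Lambda\ge1$ and $h\sqrt\Lambda\le\eps$. Let $U:X\to\R^k$ be smooth, with $\eps|\nabla U|\le C_0$ and $p_i(U)\ge e^{-\Lambda}/N$ for all $i$. Then there is a continuous map $V$, affine on each simplex of $\calT_h$, such that $|V-U|\le C_*h/\eps$ and
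\begin{equation}\label{eqinterp}
\int\theta\,e_\eps(V)\,dx\le\int\theta\,e_\eps(U)\,dx+C_*\sqrt\Lambda\,h^2\mathcal D_\theta+C_*\int|\nabla\theta|\,J(\nabla\Phi(U))\,dx
\end{equation}
for all $\theta\in C^1_c(X;[0,1])$. Here $\mathcal D_\theta$ is the integral of $d_\eps(U)$ over the $(2\sqrt n+1)h$-neighbourhood of $\supp\theta$. Moreover,
\begin{equation}\label{eqmean}
\int\theta\,|\nabla\Phi(V)-\nabla\Phi(U)|\,dx\le C_*h^2\Bigl(\mathcal D_\theta+\frac1\eps\int\theta\,J(\nabla\Phi(U))\,dx\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The closures of the cones $K_i$ have only the origin in common, so that $\max_i\dist(y,K_i)\ge c|y|$. The lower bound on $p_i(U)$ therefore implies $|U|\le C\sqrt\Lambda$.

We define $V$ at each vertex of $\calT_h$ as the mean of $U$ over the ball of radius $h$ centred there, and we set $W:=V-U$. Then
\[
|W|\le Ch/\eps,\qquad |\nabla W|\le C/\eps .
\]
For $T\in\calT_h$ let $B_T$ be the ball of radius $(\sqrt n+1)h$ centred at one of its vertices. The interpolation is linear and reproduces affine functions. Poincar\'e's inequality, applied twice to each scalar function $U_{ij}$, gives
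\[
\int_T\bigl(W_{ij}^2+h^2|\nabla W_{ij}|^2\bigr)dx\le Ch^4\int_{B_T}|D^2U_{ij}|^2\,dx .
\]
The points $U(x)+sW(x)$, for $x\in B_T$ and $s\in[0,1]$, have norm at most $C\sqrt\Lambda$ and mutual distance at most $Ch/\eps\le C/\sqrt\Lambda$. By Lemma \ref{lemcones}(iii), the values of each $\ell_{ij}$ at these points are comparable. We can therefore multiply the last estimate by $\ell_{ij}$ and sum over the pairs $i<j$ and over the simplexes which meet $\supp\theta$. This yields
\begin{equation}\label{eqW}
\int\theta\bigl(|W|_U^2+h^2|\nabla W|_U^2\bigr)dx\le C\frac{h^4}\eps\mathcal D_\theta .
\end{equation}
By the same comparability,
\[
|\nabla\Phi(V)-\nabla\Phi(U)|\le C\sum_{i<j}\ell_{ij}(U)|W_{ij}|\le CJ(\nabla\Phi(U))^{1/2}|W|_U,
\]
and \eqref{eqmean} follows from \eqref{eqW}.

To prove \eqref{eqinterp} we consider $g(s):=\int\theta\,e_\eps(U+sW)\,dx$. With all coefficients evaluated at $U$,
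\[
g'(0)=\int\theta\Bigl(\frac1{2\eps}\sum_{i<j}(\nabla\ell_{ij}\cdot W)\bigl(\sigma_{ij}^2+\eps^2|\nabla U_{ij}|^2\bigr)+\eps\,LU_\alpha\cdot W_\alpha\Bigr)dx .
\]
We integrate the last term by parts. By the symmetry of $D^3\Phi$,
\[
\partial_\alpha(LU_\alpha)\cdot W=L\Delta U\cdot W+\sum_{i<j}(\nabla\ell_{ij}\cdot W)|\nabla U_{ij}|^2 .
\]
Therefore
\begin{align*}
g'(0)={}&\int\theta\Bigl(\frac1{2\eps}\sum_{i<j}(\nabla\ell_{ij}\cdot W)\bigl(\sigma_{ij}^2-\eps^2|\nabla U_{ij}|^2\bigr)-\eps\,L\Delta U\cdot W\Bigr)dx\\
&-\eps\int\theta_\alpha\,LU_\alpha\cdot W\,dx .
\end{align*}
The two terms in the first integral contain precisely the two quantities controlled by $d_\eps(U)$. By Lemma \ref{lemcones}(iv), their sum is at most $C\sqrt{\Lambda\eps}\,|W|_U\,d_\eps(U)^{1/2}$. In the second integral we use $\eps|\nabla U|\le C$, $|W|\le C$ and $|L|\le\mathrm{tr}\,L=J(\nabla\Phi(U))$. With \eqref{eqW} we obtain
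\[
g'(0)\le C\sqrt\Lambda\,h^2\mathcal D_\theta+C\int|\nabla\theta|\,J(\nabla\Phi(U))\,dx .
\]

For $s\in[0,1]$ set $U^s:=U+sW$. With all coefficients evaluated at $U^s$,
\begin{align*}
g''(s)=\int\frac\theta{2\eps}\sum_{i<j}\Bigl(&D^2\ell_{ij}[W,W]\bigl(\sigma_{ij}^2+\eps^2|\nabla U^s_{ij}|^2\bigr)\\
&+4\eps^2(\nabla\ell_{ij}\cdot W)\,\nabla U^s_{ij}\cdot\nabla W_{ij}+2\eps^2\ell_{ij}|\nabla W_{ij}|^2\Bigr)dx .
\end{align*}
We use $\eps|\nabla U^s|\le C$, Lemma \ref{lemcones}(iv), the comparability of the weights and \eqref{eqW}, and find
\[
g''(s)\le C\int\theta\Bigl(\frac\Lambda\eps|W|_U^2+\eps|\nabla W|_U^2\Bigr)dx
\le C\Bigl(\frac{\Lambda h^4}{\eps^2}+h^2\Bigr)\mathcal D_\theta\le Ch^2\mathcal D_\theta .
\]
Taylor's formula for $g$ now gives \eqref{eqinterp}.
\end{proof}

The last lemma is the elementary fact used to choose the time.

\begin{lemma}\label{lemtime}
Let $\Lambda>0$, let $\mathcal F\in C^1([\tau,2\tau])$ be positive, and assume that $\mathcal F'\le-\mathcal D$. Then there is $t\in[\tau,2\tau]$ such that
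\[
\mathcal F(t)+\frac\tau\Lambda\mathcal D(t)\le\frac{\mathcal F(\tau)}{1-e^{-\Lambda}} .
\]
\end{lemma}
\begin{proof}
Let $M$ be the right-hand side and set $g:=M-\mathcal F$, so that $g(\tau)=e^{-\Lambda}M$. If the assertion were false, then $g'\ge\mathcal D>(\Lambda/\tau)g$ on $[\tau,2\tau]$. This would give $g(2\tau)\ge e^\Lambda g(\tau)=M$, contradicting $\mathcal F(2\tau)>0$.
\end{proof}

\end{document}
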